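# The High-SNR Capacity of Carbon Copying onto Dirty Paper with an Arbitrary State Covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the "Carbon Copy onto Dirty Paper" (CCDP) channel one message must reach $M$ receivers. Each receiver is disturbed by its own Gaussian state, and the transmitter knows all the states. The capacity has been approximated only for special state covariances, and Rini and Shamai left the general case open. We determine it to within $o(\log P)$ for every covariance structure and almost all direct gains. The result allows any number of antennas, and it is uniform in the powers of the interfering sources and in the noise levels. The capacity is given by a finite linear program over subspaces. With single antennas and strong states of covariance rank $r$, its pre-log is $1/\min\{M,r+1\}$, whereas time-sharing gives $1/M$. For single antennas and strong states we also give a necessary and sufficient algebraic condition for the outer bound to be tight, valid for all covariances and all nonzero gains.

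## Introduction

Costa [1], building on Gel'fand and Pinsker [2], showed that additive interference costs nothing when the transmitter knows it in advance. The CCDP channel of Khisti, Erez, Lapidoth and Wornell [3] asks how much of this survives when the same message must reach $M$ receivers that see different interference. Equivalently, there is one receiver, and the transmitter does not know which of $M$ states is present.

The simplest strategy serves the receivers in turn and keeps a fraction $1/M$ of the interference-free rate. With strong independent states, little more is possible. In a network, however, the states are usually mixtures of a few sources. The question is then whether one input can be pre-coded against all of these mixtures at once.

#### Related Results

Rini and Shamai [4] approximate the capacity to within a constant gap for independent states, for equally correlated states, and for two scaled copies of one sequence. They also treat $M$ scaled copies whose gains are exponentially separated. Their paper ends by posing the case of general jointly Gaussian states as an open problem. Bounds for the general compound channel appear in [5], [6], and an outer bound for a multi-antenna version appears in [7].

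Interference alignment [8], [9] keeps the pre-log of the finite-state compound broadcast channel from vanishing as the number of states grows [10], [11]. There the interference is another user's codeword, so the transmitter can give it the structure that alignment requires. In the CCDP channel it is a Gaussian sequence that nobody can shape.

#### Contributions

**Sec. III – Arbitrary state covariance.** We prove an outer bound for every channel and attain it to within $o(\log P)$ for almost all direct gains. Each receiver reads the fractional parts of many multiples of its output. These multiples are chosen so that the readings of all receivers are integer combinations of one short list. A single input symbol then controls the whole list, whatever the state is.

**Sec. IV – Closed forms.** We evaluate the result for single antennas. For the model of [4], every correlation matrix of rank $r$ and almost all state variances, the strong-interference pre-log is $1/\min\{M,r+1\}$. We also obtain a formula in terms of the eigenvalues of the state covariance.

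**Sec. V – Exceptional channels.** For single antennas and strong states we decide exactly which channels attain the outer bound. An example shows that an exceptional channel can fall from pre-log $1/(r+1)$ to $2^{-r}$.

Two limits should be stated. The gap is $o(\log P)$, not a constant. The channel matrices also stay fixed as $P$ grows, so the strong fading regime of [4] is not covered.

#### Paper Organization

Sec. I defines the model and Sec. II collects the known results that we use. Secs. III–V contain the results above, and Sec. VI concludes. The longer proofs are in the appendices.

## I. Channel Model

All signals are real and logarithms are in base two. In each channel use, receiver $m\in[1\ldots M]$ observes

$$Y_m=B_mX+V_mS+\sigma_mZ_m. \tag{1}$$

The input $X$ has $t$ components, and each $Y_m$ may be a vector. The components $S_j\sim\mathcal N(0,c_j^2)$, $j\in[1\ldots r]$, are independent sources. The noise $Z_m$ is centered Gaussian with a nonsingular covariance. Sources and noises are independent and i.i.d. in time.

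The encoder maps a uniform message $W$ and $S^N$ to $X^N$, subject to $\mathbb E\|X^N\|^2\le NP$. Every receiver must decode $W$. The capacity is denoted by $\mathcal C$.

Let $B$ and $V$ be the matrices obtained by stacking the $B_m$ and the $V_m$. The states $V_mS$ have joint covariance $V\operatorname{diag}(c_j^2)V^T$, which is arbitrary. With single antennas we write $b_m$ and $v_m$ for the rows of $B$ and $V$. The model of [4] has single antennas, $b_m=\sigma_m=1$, and equal $c_j$.

The matrices $B$, $V$ and the covariances of the $Z_m$ are fixed. The parameters $P\ge1$, $c_j\ge0$ and $\sigma_m\ge1$ are free. Put

$$L=\tfrac12\log P.$$

The *pre-log* is the limit of $\mathcal C/L$. Constants in $O(\cdot)$ never depend on the free parameters, the blocklength or the code. A term is $o(L)$ if, for every $\epsilon>0$, its modulus is at most $\epsilon L+K_\epsilon$ for all values of the free parameters.

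**Definition 1 (Non-resonant channel).** The channel is *non-resonant* if there is a real $r\times t$ matrix $\Lambda$ whose entries are algebraically independent over the field generated by the entries of $V$ and of $B-V\Lambda$.

**Lemma 1 (Almost every channel is non-resonant).** If the entries of $B$ are algebraically independent over $\mathbb Q(V)$, the channel is non-resonant. For every $V$, this holds for almost every $B$.

*Proof.* Choose $\Lambda$ with entries algebraically independent over $\mathbb Q(B,V)$. The map $(B,\Lambda)\mapsto(B-V\Lambda,\Lambda)$ is linear and invertible over $\mathbb Q(V)$, so it preserves algebraic independence over that field. The excluded $B$ lie in countably many hypersurfaces. ∎

## II. Related Results

• **Binning for the compound channel** [2], [5], [6]. Let $U$ take finitely many values, and let $P_{U,X|S}$ satisfy the power constraint. Random binning with one codebook gives

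$$\mathcal C\ge\min_m I(U;Y_m)-I(U;S). \tag{2}$$

• **Entropy of sums** (see [12]). For independent random vectors with finite differential entropies,

$$h(A+A'+A'')+h(A)\le h(A+A')+h(A+A''). \tag{3}$$

• **Entropy of quantized vectors.** Write $[A]_u=\lfloor2^{-u}A\rfloor$, componentwise. Suppose that $A$ has $nN$ components, that $\hat A$ is a function of $\Omega$, and that $\mathbb E\|A-\hat A\|^2=O(N4^v)$ with $v\ge u$. Then

$$H([A]_u\mid\Omega)\le nN(v-u)+O(N). \tag{4}$$

This is the maximum entropy bound for the integer vector $[A]_u-[\hat A]_u$.

• **Tarski's transfer principle** [13]. Let $\mathbb K$ be a real closed subfield of $\mathbb R$. A finite system of polynomial equations and inequalities over $\mathbb K$ that has a real solution has a solution in $\mathbb K$.

## III. The CCDP Channel with Arbitrary State Covariance

Think of $u\in[0,L)$ as the signal level of amplitude $2^u$. The sources that reach this level are

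$$J(u)=\{j:c_j>2^u\}.$$

For a set $J$ of sources, let $V_m^J$ consist of the corresponding columns of $V_m$. Let $\mathcal E_m^J\subseteq\mathbb R^{t+|J|}$ be the row space of $[B_m\ \,V_m^J]$. It is the space of linear forms in $T_J=(X,(S_j)_{j\in J})$ that receiver $m$ observes when the other sources and the noise are negligible.

**Definition 2 (Allocation).** An *allocation* is a step function that assigns a subspace $\mathcal F_u\subseteq\mathbb R^{t+|J(u)|}$ to each level and satisfies

$$\int_u^L\dim\mathcal F_v\,dv\le t\,(L-u)\qquad\text{for all }u\in[0,L]. \tag{5}$$

Its *value* is

$$\min_m\int_{\min\{\log\sigma_m,\,L\}}^{L}\dim\big(\mathcal F_u\cap\mathcal E_m^{J(u)}\big)\,du. \tag{6}$$

Let $R^\star$ be the supremum of the values of all allocations.

The numbers $\log c_j$ and $\log\sigma_m$ cut $[0,L]$ into at most $r+M+1$ *layers*. The *profile* of a subspace $\mathcal F$ is the list of the dimensions of $\mathcal F$ and of all the $\mathcal F\cap\mathcal E_m^J$. For each $J$ there are finitely many profiles.

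**Lemma 2 (A finite linear program).** Fix one subspace for each $J$ and each profile. Then $R^\star$ is the value of a finite linear program. It is attained by an allocation that has $O(1)$ steps and uses only these subspaces.

*Proof.* In each layer, replace every subspace by the representative of its profile. Then group equal subspaces and sort them so that the dimension is nonincreasing in $u$. This preserves (6) and does not increase the left side of (5).

After sorting, the difference of the two sides of (5) is convex on each layer, so it need only be checked at the layer boundaries. These constraints and the integrals in (6) are linear in the lengths given to the profiles. ∎

**Theorem 1 (Capacity to within $o(\log P)$).** For every channel (1),

$$\mathcal C\le R^\star+o(L).$$

If the channel is non-resonant, then

$$\mathcal C=R^\star+o(L).$$

In particular, equality holds for every $V$ and almost every $B$, uniformly in the source powers and the noise levels.

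*Proof.*

*Converse:* App. A constructs an allocation from an arbitrary code and proves the first claim.

*Achievability:* Call the first $t$ coordinates of a linear form its *input part*. Call a subspace $\mathcal F\subseteq\mathbb R^{t+|J|}$ *steerable* if it has a basis $f_1,\dots,f_\nu$ such that, for some subfield $\mathbb K\subseteq\mathbb R$:

(a) each $\mathcal F\cap\mathcal E_m^J$ has a basis in the $\mathbb K$-span of $f_1,\dots,f_\nu$;

(b) any $t$ or fewer vectors of this span that are linearly independent over $\mathbb K$ have input parts that are linearly independent over $\mathbb R$.

App. B proves the following statement.

$$\text{Allocations with }O(1)\text{ steps from a fixed finite list of steerable subspaces satisfy }\ \mathcal C\ge\text{value}-o(L). \tag{7}$$

We show that in a non-resonant channel every profile belongs to a steerable subspace. Fix $J$, and let $\Lambda_J$ consist of the rows of $\Lambda$ indexed by $J$. Put

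$$\tilde B=B-V^J\Lambda_J,\qquad\Theta=\begin{pmatrix}I&0\\ \Lambda_J&I\end{pmatrix},$$

so that $[B_m\ \,V_m^J]=[\tilde B_m\ \,V_m^J]\,\Theta$. Let $\mathbb K$ be the field of real numbers algebraic over $\mathbb Q(\tilde B,V)$. Since $\tilde B=(B-V\Lambda)+V^{J^c}\Lambda_{J^c}$, the entries of $\Lambda_J$ are algebraically independent over $\mathbb K$.

The matrix $\Theta$ is invertible, so the row spaces of the $[\tilde B_m\ \,V_m^J]$ admit the same profiles as the $\mathcal E_m^J$. A profile is specified by rank conditions. By Tarski's principle it is therefore realized by a subspace with a basis $\tilde f_1,\dots,\tilde f_\nu$ having entries in $\mathbb K$. Take $f_a=\tilde f_a\Theta$. Property (a) holds because intersections of subspaces defined over $\mathbb K$ are defined over $\mathbb K$.

For (b), let $F$ be a matrix over $\mathbb K$ with $t+|J|$ columns and at most $t$ rows, all independent. The input parts of the rows of $F\Theta$ form the matrix $F\binom{I}{\Lambda_J}$. Matrices of the form $\binom{I}{\Lambda'}A$, with $A$ invertible, are dense among all $(t+|J|)\times t$ matrices. Hence some maximal minor of $F\binom{I}{\Lambda'}$ is a nonzero polynomial in $\Lambda'$ with coefficients in $\mathbb K$. It does not vanish at $\Lambda_J$, which proves (b).

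*Gap to capacity:* Use these subspaces in Lemma 2 and apply (7). This gives $\mathcal C\ge R^\star-o(L)$. ∎

### Discussion

The subspace $\mathcal F_u$ consists of the linear forms that the transmitter controls at level $u$. A receiver gains one bit per level for each independent controlled form that it observes. Constraint (5) says that the forms controlled above level $u$ must be paid for by input bits above level $u$.

A controlled form may involve the sources alone. Ordinary linear pre-coding cannot act on such a form, and the content of Theorem 1 is that this obstruction disappears for non-resonant gains.

## IV. Closed Forms for the Capacity

For a nonempty set $A$ of single-antenna receivers, put

$$\rho_u(A)=\min\{|A|,\ 1+\operatorname{rank}V_{A,J(u)}\},$$

where $V_{A,J}$ is the submatrix of $V$ with rows $A$ and columns $J$.

**Theorem 2 (Single antennas).** Let all terminals have one antenna and let $\sigma_m=1$. For every $V$ and almost every $(b_1,\dots,b_M)$,

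$$\mathcal C=\min_\lambda\int_0^L\max_{A\ne\emptyset}\frac{\lambda(A)}{\rho_u(A)}\,du+o(L), \tag{8}$$

where $\lambda$ ranges over the probability distributions on the receivers.

*Proof.* Take the $b_m$ algebraically independent over $\mathbb Q(V)$. Then $\rho_u(A)$ is the dimension of the span of the lines $\mathcal E_m^{J(u)}$, $m\in A$. We compute $R^\star$.

Fix $\lambda$, and let $\kappa(u)$ be the integrand in (8). It is nondecreasing in $u$. For any allocation, the receivers whose lines lie in $\mathcal F_u$ have total weight at most $\kappa(u)\dim\mathcal F_u$. The function $\kappa$ is a nonnegative combination of indicators of intervals ending at $L$. So (5) gives

$$\int_0^L\kappa(u)\dim\mathcal F_u\,du\le\int_0^L\kappa(u)\,du,$$

and $R^\star$ is at most the minimum in (8).

Conversely, choose in each layer a probability distribution $p$ on the sets $A$. Give the span of the lines in $A$ a fraction $p(A)/\rho_u(A)$ of the layer, and give the zero subspace the rest. After sorting as in Lemma 2, this satisfies (5). Maximizing over the distributions $p$ and applying the minimax theorem gives the reverse inequality. ∎

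**Corollary 1 (Any correlation matrix).** Consider the model of [4],

$$Y_m=X+c\,s_m\tilde S_m+Z_m,\qquad\tilde S\sim\mathcal N(0,\Sigma_0).$$

Let $\Sigma_0$ be any covariance matrix of rank $r$, and put $\rho=\min\{M,r+1\}$. For almost all $s_1,\dots,s_M>0$, uniformly in $c\ge1$,

$$\mathcal C=\frac12\log P-\frac{\rho-1}{2\rho}\log\min\{P,c^2\}+o(\log P).$$

*Proof.* Divide $Y_m$ by $s_m$ and write $\Sigma_0=VV^T$. Above level $\log c$, the integrand in (8) equals one. Below that level it is at least $1/\rho$, by taking $A$ to be all receivers. It equals $1/\rho$ when $\lambda$ is uniform on $\rho$ receivers with independent rows $(b_m,v_m)$. ∎

For scaled copies of one strong sequence, the pre-log is therefore $1/2$ for almost all gains and every $M\ge2$.

**Corollary 2 (Any spectrum).** In Theorem 2, suppose that all minors of $V$ are nonzero and that $c_1\ge\dots\ge c_r\ge1$. Then

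$$\mathcal C=\frac12\log P-\sum_{j=1}^{\min\{r,M-1\}}\frac{\log\min\{P,c_j^2\}}{2j(j+1)}+o(\log P). \tag{9}$$

*Proof.* For uniform $\lambda$ the integrand is $1/\min\{M,1+|J(u)|\}$. Taking $A$ to be all receivers shows that no $\lambda$ gives less. Now use $\frac1{1+n}=1-\sum_{j\le n}\frac1{j(j+1)}$. ∎

When $V$ has orthonormal columns, the $c_j^2$ are the nonzero eigenvalues of the state covariance. Thus the $j$-th eigenvalue costs a fraction $1/(j(j+1))$ of its range in dB, up to the signal power. For $M$ equal eigenvalues these fractions add up to $(M-1)/M$, the coefficient found for independent states in [3], [4].

**Corollary 3 (Multiple antennas).** Let there be $M\ge t+r$ receivers with $n\le t+r$ antennas each. Let $\sigma_m=1$ and $c_j^2\ge P$. For almost every $(B,V)$, the pre-log is $nt/(t+r)$.

*Proof.* Using the whole space on the lowest fraction $t/(t+r)$ of the levels attains this value. For the converse, (5) shows that it suffices to prove

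$$\sum_{m=1}^{t+r}\dim(\mathcal F\cap\mathcal E_m)\le n\dim\mathcal F\qquad\text{for every }\mathcal F.$$

Suppose first that each $\mathcal E_m$ is the coordinate subspace on a cyclic interval $I_m$ of length $n$. Then $\dim(\mathcal F\cap\mathcal E_m)$ is at most the number of pivot positions of $\mathcal F$ in $I_m$, so the inequality holds, also over $\mathbb C$.

The tuples $(\mathcal E_m)$ for which some complex $\mathcal F$ violates it form a Zariski closed set, because Grassmannians are projective. This set is proper, so almost every real tuple avoids it. ∎

## V. The Exceptional Channels

In this section all terminals have one antenna, $b_m\ne0$, $\sigma_m=1$, and $c_j^2\ge P$ for all $j$. No genericity is assumed.

Put $w_m=(b_m,v_m)$, and let $\rho$ be the rank of these vectors. Number the receivers so that $w_1,\dots,w_\rho$ are independent, and write

$$w_k=\sum_{j\le\rho}\beta_{kj}w_j,\qquad k>\rho.$$

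Join $k$ to $j$ whenever $\beta_{kj}\ne0$. Multiplying the outputs by nonzero constants, we may assume that $\beta_{kj}=1$ on a spanning forest of this bipartite graph. For a connected component $\mathcal G$, let $\mathbb K_{\mathcal G}$ be the field generated by the coefficients $\beta_{kj}$ on its edges.

**Theorem 3 (When the outer bound is tight).** Suppose that in every component $\mathcal G$ the rescaled gains $b_j$, with $j\in\mathcal G$ and $j\le\rho$, are linearly independent over $\mathbb K_{\mathcal G}$. Then

$$\mathcal C=L/\rho+o(L).$$

Otherwise there is $\kappa>0$ such that $\mathcal C\le(1/\rho-\kappa)L$ for all large $P$.

*Proof.*

*Converse:* A subspace $\mathcal F$ contains at most $\dim\mathcal F$ of $w_1,\dots,w_\rho$. Hence $R^\star\le L/\rho$, and Theorem 1 applies. The strict loss is proved in App. C.

*Achievability:* Under the stated condition, the span of the $w_m$ in one component is steerable with $\mathbb K=\mathbb K_{\mathcal G}$. Give each component an interval of length $L/\rho$, in order of nonincreasing dimension from level zero, and use the zero subspace above them. The dimensions add up to $\rho$. The difference of the two sides of (5) is convex and vanishes at $0$ and $L$, so (5) holds. Now apply (7). ∎

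For example, take $Y_m=X+a_mS+Z_m$ with $M\ge3$ distinct gains. The pre-log is $1/2$ if and only if

$$\frac{a_3-a_1}{a_2-a_3}\notin\mathbb Q(\lambda_4,\dots,\lambda_M),\qquad\lambda_k=\frac{(a_k-a_1)(a_2-a_3)}{(a_2-a_k)(a_3-a_1)}.$$

For three receivers, this says that the ratio on the left is irrational. A similar dependence on arithmetic is known for the interference channel [14].

The loss can be large.

**Theorem 4 (An exponential loss).** Let $M=2^r$, let the $v_m$ be the points of $\{0,1\}^r$, and let $c_j^2=P>1$. If $|b_m-1|\le P^{-1/2}$ for all $m$, then $R^\star=L/(r+1)$ but

$$\mathcal C\le2^{-r}L+O(1),$$

with a constant depending only on $r$.

*Proof.* The vectors $w_m$ have rank $r+1$. So $R^\star\le L/(r+1)$ as above, and using the whole space on the lowest fraction $1/(r+1)$ of the levels gives equality.

Consider a code of length $N$. For $v\in\{0,1\}^r$ put $A_v=X+v\cdot S+Z$, with one new unit noise $Z$. Since $Y_m-A_{v_m}$ has second moment $O(N)$,

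$$I(W;Y_m)\le I(W;A_{v_m})+O(N)\le NL-h(A_{v_m}\mid W)+O(N).$$

If $\Omega$ is independent of $S_j$, then

$$h(A\mid\Omega)+h(A+S_j\mid\Omega)\ge h(S_j)+h(A\mid\Omega,S_j).$$

Apply this to pairs of points along the last coordinate, then along the next, and so on. The result is

$$\sum_vh(A_v\mid W)\ge(2^r-1)NL+h(Z).$$

Summing the first inequality over $m$ and using Fano's inequality proves the claim. ∎

Time-sharing is thus optimal at the pre-log level for $b_m=1$, although the states have rank only $\log M$. For $r\ge2$, the theorem also shows that the $o(L)$ term in Theorem 1 cannot be made uniform in $B$.

## VI. Conclusions

For every state covariance structure and almost all direct gains, the CCDP capacity equals the value of the linear program (5)–(6) to within $o(\log P)$. With single antennas and strong states, the cost of the interference is set by its rank once there are more receivers than sources. The time-sharing picture of [3], [4] is correct for states of full rank, but for low rank it can be off by an arbitrarily large factor.

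We have not determined the pre-log of the exceptional channels in general. The case in which individual entries of $V$ scale as different powers of $P$ also remains outside these results.

## Appendix A: Converse Proof of Theorem 1

All signals here are blocks of length $N$, and matrices act on each channel use.

**Step 0: Reduction.** By Fano's inequality it suffices to bound $\min_m\frac1NI(W;Y_m)$. We do so for every $W$ independent of $S$, and every admissible $X$, with the noises independent of $(W,S,X)$.

If $c_j^2>P$, split $S_j=S_j'+S_j''$ into independent Gaussian parts, where $S_j'$ has variance $P$. Collect the second parts in $S''$. Then

$$I(W;Y_m)\le I(W,S'';Y_m-V_mS'').$$

Replacing $W$ by $(W,S'')$, we may assume $c_j^2\le P$. This is the monotonicity argument of [4]. Reducing the noise, we may also assume $\sigma_m^2\le P$. Neither change affects $R^\star$.

**Step 1: Deficiencies.** Let $0=u_0<\dots<u_K=L$ be the layer boundaries, and put $\Delta_k=u_k-u_{k-1}$. Let $J_k$ be the value of $J(u)$ in layer $k$. The sources outside $J_k$ have $c_j\le2^{u_{k-1}}$.

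Put $T=(X,S)$ and $Q_k=([T]_{u_k},\dots,[T]_{u_K})$. For each subspace $\mathcal F\subseteq\mathbb R^{t+|J_k|}$ fix a matrix $F$ whose rows form a basis, and define

$$\delta_k(\mathcal F)=\Delta_k\dim\mathcal F-\tfrac1NH\big([FT_{J_k}]_{u_{k-1}}\mid Q_k,W\big).$$

By (4), a change of basis changes this quantity by $O(1)$. The following relations then hold up to errors $O(1)$, with constants that depend on the subspaces involved:

$$0\le\delta_k(\mathcal F')-\delta_k(\mathcal F)\le\Delta_k(\dim\mathcal F'-\dim\mathcal F)\qquad\text{for }\mathcal F\subseteq\mathcal F', \tag{10}$$

$$\delta_k(\mathcal F)+\delta_k(\mathcal F')\le\delta_k(\mathcal F+\mathcal F')+\delta_k(\mathcal F\cap\mathcal F'). \tag{11}$$

For (10), extend a basis of $\mathcal F$ to one of $\mathcal F'$. The added coordinates have nonnegative conditional entropy. By (4), each contributes at most $N\Delta_k+O(N)$, since $Q_k$ locates $T$ to within $2^{u_k}$. For (11), extend a basis of the intersection and use the submodularity of entropy.

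**Step 2: What a receiver obtains.** Fix $m$. Put $\bar Y=B_mX+V_mS$ and $\bar Y_k=([\bar Y]_{u_k},\dots,[\bar Y]_{u_K})$, and let $\log\sigma_m=u_{k_0}$. We have

$$I(W;Y_m\mid\bar Y_{k_0})\le h(Y_m\mid\bar Y_{k_0})-h(\sigma_mZ_m)=O(N),$$

and $H(\bar Y_K)=O(N)$ by (4). The chain rule gives

$$I(W;Y_m)\le\sum_{k>k_0}I\big(W;[\bar Y]_{u_{k-1}}\mid\bar Y_k\big)+O(N).$$

Let $F$ be the basis matrix of $\mathcal E_m^{J_k}$. Then $\bar Y$ is an injective linear image of $FT_{J_k}$, plus a term of second moment $O(N4^{u_{k-1}})$. By (4), $[\bar Y]_{u_{k-1}}$ and $[FT_{J_k}]_{u_{k-1}}$ determine each other up to $O(N)$ bits, and

$$H([\bar Y]_{u_{k-1}}\mid\bar Y_k)\le N\Delta_k\dim\mathcal E_m^{J_k}+O(N).$$

Also $H(\bar Y_k\mid Q_k)=O(N)$, so

$$H([\bar Y]_{u_{k-1}}\mid\bar Y_k,W)\ge H([FT_{J_k}]_{u_{k-1}}\mid Q_k,W)-O(N).$$

Subtracting and summing,

$$\tfrac1NI(W;Y_m)\le\sum_{k>k_0}\delta_k(\mathcal E_m^{J_k})+O(1). \tag{12}$$

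**Step 3: What the transmitter can afford.** The sources outside $J_k$ contribute only $O(N)$ bits to $[T]_{u_{k-1}}$. Hence

$$N\delta_k(\mathbb R^{t+|J_k|})\le N\Delta_k(t+|J_k|)-H(Q_{k-1}\mid Q_k,W)+O(N).$$

The entropies telescope when we sum over $k>i$. We have $H(Q_K)=O(N)$. Since $W$ is independent of $S$,

$$H(Q_i\mid W)\ge H([S]_{u_i})\ge N\sum_j(\log c_j-u_i)^+=N\sum_{k>i}\Delta_k|J_k|.$$

Therefore

$$\sum_{k>i}\delta_k(\mathbb R^{t+|J_k|})\le t(L-u_i)+O(1). \tag{13}$$

**Step 4: From deficiencies to subspaces.** The next lemma is a Harder–Narasimhan argument. It plays the role of the subspace criteria for Brascamp–Lieb inequalities in [15], [16].

**Lemma 3.** Let $\delta$ be a function on the subspaces of $\mathbb R^n$ with $\delta(0)=0$. Suppose that it satisfies (10) and (11) exactly, with $\Delta_k=1$. Then there is a step function $s\mapsto\mathcal F_s$ on $[0,1]$, of nonincreasing dimension, such that

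$$\int_0^1\dim\mathcal F_s\,ds=\delta(\mathbb R^n),\qquad\int_0^1\dim(\mathcal F_s\cap\mathcal E)\,ds\ge\delta(\mathcal E)\quad\text{for every subspace }\mathcal E.$$

*Proof.* Put $\psi_s=\delta-s\dim$, which also satisfies (11). Let $\Phi_{\mathcal E}(s)$ be the supremum of $\psi_s$ over the subspaces of $\mathcal E$.

We first show that the supremum is attained. Let $d$ be the largest dimension in which it is approached. Choose $\eta>0$ so that all subspaces of $\mathcal E$ of larger dimension have $\psi_s<\Phi_{\mathcal E}(s)-2\eta$. If two $d$-dimensional subspaces have $\psi_s>\Phi_{\mathcal E}(s)-\eta$, then by (11) their sum has $\psi_s>\Phi_{\mathcal E}(s)-2\eta$. So they coincide. The unique such subspace, $\mathcal F_s^{\mathcal E}$, attains the supremum. By (11), sums of maximizers are maximizers, so it contains every other maximizer.

The function $\Phi_{\mathcal E}$ is the maximum of finitely many affine functions, one for each dimension. On each open linear piece, $\mathcal F_s^{\mathcal E}$ is constant and the slope is $-\dim\mathcal F_s^{\mathcal E}$. By convexity this dimension is nonincreasing. By (10), $\Phi_{\mathcal E}(0)=\delta(\mathcal E)$ and $\Phi_{\mathcal E}(1)=0$. Thus

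$$\int_0^1\dim\mathcal F_s^{\mathcal E}\,ds=\delta(\mathcal E).$$

Take $\mathcal F_s=\mathcal F_s^{\mathbb R^n}$. Since $\psi_s(\mathcal F_s\cap\mathcal F_s^{\mathcal E})\le\psi_s(\mathcal F_s^{\mathcal E})$, (11) shows that $\mathcal F_s+\mathcal F_s^{\mathcal E}$ is also a global maximizer. Hence $\mathcal F_s^{\mathcal E}\subseteq\mathcal F_s\cap\mathcal E$, which proves the lemma. ∎

Fix $\epsilon>0$. We claim that there is a constant $K_\epsilon$ for which every layer of every code admits a step function of nonincreasing dimension with

$$\Delta_k\int_0^1\dim\mathcal F_s\,ds\le\delta_k(\mathbb R^{t+|J_k|})+\epsilon\Delta_k+K_\epsilon,$$

$$\Delta_k\int_0^1\dim(\mathcal F_s\cap\mathcal E_m^{J_k})\,ds\ge\delta_k(\mathcal E_m^{J_k})-\epsilon\Delta_k-K_\epsilon\qquad\text{for all }m.$$

Otherwise there is a sequence of counterexamples with $K_\epsilon\to\infty$ and one fixed set $J_k$. Along it $\Delta_k\to\infty$, because $\mathcal F_s=0$ works when $\Delta_k$ is bounded. For each subspace, the numbers $\delta_k/\Delta_k$ are bounded. By Tychonoff's theorem, the functions $\delta_k/\Delta_k$ have a cluster point in the product topology.

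This cluster point satisfies the hypotheses of Lemma 3. The resulting step function satisfies the displayed inequalities for infinitely many terms of the sequence, a contradiction.

**Step 5: The allocation.** Place the step function of layer $k$ on the levels $u=u_{k-1}+s\Delta_k$. By (13), the result violates (5) by at most $\eta=\epsilon L+O(1)$ at the layer boundaries. By convexity within each layer, the same holds at all levels. By (12), its value is at least $\min_m\frac1NI(W;Y_m)-\eta$.

Let $u^*$ be the lowest level with $\int_{u^*}^L\dim\mathcal F_u\,du\le\eta$, and replace $\mathcal F_u$ by zero above $u^*$. This restores (5) and costs each receiver at most $\eta$. Hence

$$\min_m\tfrac1NI(W;Y_m)\le R^\star+2\epsilon L+O(1).$$

Since $\epsilon$ is arbitrary, the converse follows. ∎

## Appendix B: Proof of (7)

The construction uses three known ideas. The groups generated by monomials come from [8], [9], where they form transmit constellations; here they are the multipliers applied by the receivers. Reduction modulo a lattice is as in [17]. The averaging over scale factors is the device used in projection theorems [18].

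Fix $\epsilon>0$ and an allocation of value $R$. By (5), $R\le tL$.

**Step 1: Multipliers.** Consider one nonzero subspace $\mathcal F$ in the list, with its basis $f_1,\dots,f_\nu$ and field $\mathbb K$. Put $\mu_m=\dim(\mathcal F\cap\mathcal E_m^J)$, and choose a basis $g_{m1},\dots,g_{m\mu_m}$ of this intersection as in (a). Finitely many elements of $\mathbb K$ occur as coefficients when the $g_{ml}$ are expressed in the $f_a$.

Let $\Gamma_D\subset\mathbb K$ be the additive group generated by the monomials of degree at most $D$ in these coefficients. It is free, and its rank is positive and at most polynomial in $D$. So for some $D$,

$$\gamma':=\operatorname{rank}\Gamma_D\ge(1-\epsilon)\gamma,\qquad\gamma:=\operatorname{rank}\Gamma_{D+1}.$$

Let $\xi_1,\dots,\xi_\gamma$ be a basis of $\Gamma_{D+1}$, and let $\eta_1,\dots,\eta_{\gamma'}$ be a basis of $\Gamma_D$. Every vector $\eta_eg_{ml}$ is an integer combination of the vectors $\xi_{e'}f_a$. Let $\Psi_m$ be the $\mu_m\gamma'\times\nu\gamma$ integer matrix of these combinations. It has full row rank, because the $\eta_eg_{ml}$ are linearly independent over $\mathbb Q$.

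Choose a prime $q\ge5$ such that all these matrices, for all listed subspaces, have full row rank modulo $q$. Every sufficiently large prime will do. Constants in $O(\cdot)$ may now depend on $\epsilon$ and $q$.

**Step 2: The auxiliary variable.** Subdivide the steps of the allocation at the layer boundaries. Fill each step that carries a nonzero subspace with consecutive blocks of length $\gamma\log q$, discarding the remainder. The total discarded length is $O(1)$.

Number the blocks upwards. Block $i$ is $[u_i,u_i+\tau_i]$, where $\tau_i=\gamma_i\log q$, and a subscript $i$ marks the data of its subspace. There are at most $L$ blocks, and (5) gives

$$\sum_{i'\ge i}\nu_{i'}\tau_{i'}\le t(L-u_i). \tag{14}$$

Let $X\sim\mathcal N(0,(P/t)I)$ be independent of $S$. For numbers $\theta_i\in[1,2]$ to be chosen below, define

$$U_{iae}=\big\lfloor2^{-u_i}\theta_i\,\xi_{ie}\,f_{ia}T_{J_i}\big\rfloor\bmod q.$$

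The vector $U$ has $n_U=\sum_i\nu_i\gamma_i$ components. By (14), $n_U\log q\le tL$.

**Step 3: The input controls $U$.** We show that the $\theta_i$ can be chosen so that

$$H(U\mid S)\ge n_U\log(q/7)-t\log(L+1)-O(1). \tag{15}$$

Let $U'$ be formed from the same $S$ and an independent input $X'$. Entropy is at least collision entropy, so it suffices to bound $\Pr[U=U'\mid S]$. If $U=U'$, then in every component the arguments of the two floors differ by less than one from a multiple of $q$.

Put $p=(q-1)/2$. The Fejér kernel

$$\sum_{|k|<p}\Big(1-\frac{|k|}p\Big)e^{2\pi\mathrm iky}=\frac1p\Big(\frac{\sin\pi py}{\sin\pi y}\Big)^2$$

is nonnegative. It is at least $4p/\pi^2\ge q/7$ when $y$ is within $1/q$ of an integer. Multiply these majorants over all components and average over $X-X'$. This gives

$$\Pr[U=U'\mid S]\le(7/q)^{n_U}\sum_k\exp\Big(-\frac{4\pi^2P}{tq^2}\Big\|\sum_i2^{-u_i}\theta_i\zeta_i\Big\|^2\Big). \tag{16}$$

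Here $k=(k_{iae})$ runs over integer arrays with $|k_{iae}|<p$, and $\zeta_i\in\mathbb R^t$ is the input part of $\sum_{a,e}k_{iae}\xi_{ie}f_{ia}$. All the $\zeta_i$ lie in one finite set that does not depend on $L$.

Average the sum in (16) over independent uniform $\theta_i\in[1,2]$. For a given $k$, let $i_1<\dots<i_j$, with $0\le j\le t$, be the indices at which the span of $\zeta_1,\dots,\zeta_i$ grows. The vectors $\zeta_{i_1},\dots,\zeta_{i_j}$ are independent and come from a fixed finite set. The volume they span is therefore bounded below. A Gaussian integral over $\theta_{i_1},\dots,\theta_{i_j}$ bounds the average of the term indexed by $k$ by

$$O(1)\prod_{l=1}^j2^{-(L-u_{i_l})}. \tag{17}$$

Now fix the indices $i_1,\dots,i_j$ and the subarrays $k_{i_1},\dots,k_{i_j}$. There are $O((L+1)^t)$ ways to do so. For every other $i$, the vector $\zeta_i$ must lie in a known real subspace of dimension $d(i)=\#\{l:i_l\le i\}$.

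Suppose that $d(i)<t$. The vectors $x\in\mathbb K_i^{\nu_i}$ for which the input part of $\sum_ax_af_{ia}$ lies in this subspace form a $\mathbb K_i$-subspace. By (b), its dimension is at most $d(i)$. Such an $x$ is thus determined by a fixed set of at most $d(i)$ coordinates.

Each coordinate $x_a=\sum_ek_{iae}\xi_{ie}$ has at most $q^{\gamma_i}$ possible values and determines the integers $k_{iae}$. So $k_i$ has at most $2^{d(i)\tau_i}$ possible values. If $d(i)=t$, we use the trivial bound $2^{\nu_i\tau_i}$.

When $j<t$, the logarithm of the total number of choices is at most

$$\sum_id(i)\tau_i\le\sum_l(L-u_{i_l}).$$

When $j=t$, (14) shows that it is at most

$$\sum_{i<i_t}d(i)\tau_i+\sum_{i\ge i_t}\nu_i\tau_i\le\sum_l(u_{i_t}-u_{i_l})+t(L-u_{i_t})=\sum_l(L-u_{i_l}).$$

In both cases the count cancels the product in (17). The average of the sum in (16) is therefore $O((L+1)^t)$. This sum does not depend on $S$, so one choice of the $\theta_i$ gives (15).

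**Step 4: What the receivers read.** Let $I_m$ be the set of blocks with $2^{u_i}\ge\sigma_m$. Define

$$U^{(m)}=(\Psi_{im}U_i\bmod q)_{i\in I_m},\qquad n_m=\sum_{i\in I_m}\mu_{im}\gamma_i'.$$

The map $U\mapsto U^{(m)}$ is a linear surjection onto $\mathbb F_q^{n_m}$. Hence $n_m\le n_U$ and

$$H(U^{(m)})\ge H(U)-(n_U-n_m)\log q.$$

For a block $i\in I_m$, write $g_{ml}=y_l[B_m\ \,V_m^{J_i}]$ with a fixed real row vector $y_l$. Receiver $m$ computes

$$\big\lfloor2^{-u_i}\theta_i\,\eta_e\,y_lY_m\big\rfloor\bmod q.$$

This differs from the corresponding component of $U^{(m)}$ only through rounding, the noise, and the sources outside $J_i$. The last two have amplitudes $\sigma_m\le2^{u_i}$ and $c_j\le2^{u_i}$. The difference is therefore represented by an integer whose second moment is bounded independently of $q$ and of the free parameters. It follows that

$$H(U^{(m)}\mid Y_m)\le K_1n_m,$$

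where $K_1$ does not depend on $q$. Combining the last bounds,

$$I(U;Y_m)-I(U;S)\ge n_m(\log q-K_1)-\big(n_U\log q-H(U\mid S)\big).$$

**Step 5: The rate.** By the construction of the blocks,

$$n_m\log q\ge(1-\epsilon)\sum_{i\in I_m}\mu_{im}\tau_i\ge(1-\epsilon)R-O(1).$$

Using (2), (15) and $n_m\le n_U\le tL/\log q$, we obtain

$$\mathcal C\ge R-\epsilon tL-\frac{(K_1+3)\,tL}{\log q}-t\log(L+1)-O(1).$$

Choose $\epsilon$ small and then $q$ large. This proves (7). ∎

## Appendix C: Proof of the Strict Loss in Theorem 3

The argument adapts the entropic Balog–Szemerédi–Gowers method as used by Tao [19] for sum–difference exponents.

Suppose that the gains are dependent in a component $\mathcal G$, so that

$$\sum_{j\in\mathcal G,\ j\le\rho}x_jb_j=0$$

with $x_j\in\mathbb K_{\mathcal G}$ not all zero. Since the gains are nonzero, $\mathcal G$ contains at least two indices $j\le\rho$. Number them so that $1\in\mathcal G$.

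Suppose also that there is no strict loss. By Step 0 of App. A we may take $c_j^2=P$. There is then a sequence with $L\to\infty$ along which $W$ is independent of $S$ and $I(W;Y_m)\gtrsim NL/\rho$ for every $m$. Here $\lesssim$, $\gtrsim$ and $\approx$ hide terms that are $o(NL)$ along the sequence. Take the noises at different receivers to be independent, and put

$$\ell=(1-1/\rho)NL.$$

Since $h(Y_m)\lesssim NL$, we have $h(Y_m\mid W)\lesssim\ell$. The sum $\sum_j\beta_{kj}Y_j$ is a version of $Y_k$ with a different fixed noise variance. Multiplying the noise by $a\ge1$ increases entropy by between $0$ and $N\log a$, because it decreases mutual information. Hence

$$h(Y_j\mid W)\lesssim\ell,\qquad h\Big(\sum_j\beta_{kj}Y_j\Bigm|W\Big)\lesssim\ell. \tag{18}$$

The $\rho-1$ combinations $Y_j-(b_j/b_1)Y_1$, $2\le j\le\rho$, do not involve $X$. They are Gaussian and independent of $W$, with joint entropy $\approx(\rho-1)NL$. Given them and $W$, the noise leaves $Y_1$ an entropy of at least $-O(N)$. Thus $h(Y_1,\dots,Y_\rho\mid W)\gtrsim\rho\ell$. With (18), this gives

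$$h\big(Y_j\mid W,(Y_i)_{i\le\rho,\,i\ne j}\big)\gtrsim\ell. \tag{19}$$

In particular, given $W$, each $Y_j$ shares $o(NL)$ information with the other $\rho-1$ outputs.

The combination $\sum_jx_jY_j$ also does not involve $X$, and $\sum_jx_jw_j\ne0$. So

$$h\Big(\sum_jx_jY_j\Bigm|W\Big)\approx NL. \tag{20}$$

We will contradict (20).

**Step 1: A small difference.** Choose $k$ such that $\beta_{k1}$ and some other $\beta_{kj}$ are nonzero, and put

$$E=\beta_{k1}^{-1}\sum_{j\ne1}\beta_{kj}Y_j.$$

By (18) and (19),

$$h(Y_1+E\mid W)\lesssim\ell,\qquad h(E\mid W)\gtrsim\ell,\qquad I(E;Y_1\mid W)\approx0.$$

Draw $\tilde E$ from the conditional law of $E$ given $(W,Y_1)$, independently of everything else given this pair. Put $W'=(W,\tilde E)$. Then $I(\tilde E;Y_1,\dots,Y_\rho\mid W)\approx0$, so (18)–(20) remain true with $W'$ in place of $W$.

Let $Y_1'$ be a conditionally independent copy of $Y_1$ given $W'$. With all entropies conditioned on $W$,

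$$2\ell\gtrsim h(Y_1+\tilde E,\ Y_1'+\tilde E)\ge h(Y_1-Y_1')+h(\tilde E\mid Y_1,Y_1').$$

By conditional independence, the last term is at least $h(\tilde E)-2I(\tilde E;Y_1)\gtrsim\ell$. Therefore

$$h(Y_1-Y_1'\mid W')\lesssim\ell. \tag{21}$$

From now on, all entropies and all statements of independence are conditional on $W'$.

**Step 2: Propagation along the graph.** Let $A$ and $A'$ be fixed nonzero multiples of outputs among $Y_1,\dots,Y_\rho$. Each has entropy $\approx\ell$. Write $A\sim A'$ if the sum of independent copies of $A$ and $A'$ has entropy $\lesssim\ell$. This relation is symmetric and invariant under common scaling, and it is transitive by (3). By (21), $Y_1\sim-Y_1$.

Suppose that $Y_j\sim-Y_j$, and that $\beta_{kj}\beta_{kl}\ne0$ with $l\ne j$. Put $A=\beta_{kj}Y_j$ and $A'=\beta_{kl}Y_l$. Let $\Omega$ consist of the other $\rho-2$ outputs, and let $\hat A$ be a copy of $A$ independent of all the outputs. By (18),

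$$2\ell\gtrsim h(\hat A-A,\ A+A'\mid\Omega)\ge h(\hat A+A'\mid\Omega)+h(A\mid A',\Omega).$$

By (19), the last term is $\gtrsim\ell$, and removing $\Omega$ from the term before it costs at most $I(A';\Omega)\approx0$. Thus $A\sim A'$. It follows that $A'\sim A\sim-A\sim-A'$, and so $Y_l\sim-Y_l$.

Following the spanning tree of $\mathcal G$, on which all coefficients equal one, we obtain $Y_j\sim Y_1$ for every $j\in\mathcal G$ with $j\le\rho$. Every vertex $k>\rho$ of $\mathcal G$ lies on a tree edge. Comparing any other edge at $k$ with that one gives $\beta_{kl}Y_1\sim Y_1$ for every edge of $\mathcal G$.

**Step 3: Field operations.** Let $A_1,\dots,A_n$, possibly dependent, each satisfy $A_i\sim Y_1$, with $n$ fixed. Let $T_1,\dots,T_n$ be independent copies of $Y_1$, independent of the $A_i$. The vectors $A_i+T_i$ are conditionally independent given $(A_1,\dots,A_n)$. Data processing and (3) give

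$$h\Big(\sum_i(A_i+T_i)\Big)\le h\Big(\sum_iT_i\Big)+\sum_i\big[h(A_i+T_i)-h(T_i)\big]\lesssim\ell. \tag{22}$$

Removing independent summands $T_i$ from the left side can only decrease it.

Consider the set of real numbers $\mu$ such that $\mu=0$ or $\mu Y_1\sim Y_1$. It contains $-1$. It is closed under products and inverses by transitivity, and under sums by (22). So it is a field, and by Step 2 it contains $\mathbb K_{\mathcal G}$.

Hence $x_jY_j\sim Y_1$ whenever $x_j\ne0$. Applying (22) once more gives

$$h\Big(\sum_jx_jY_j\Bigm|W'\Big)\lesssim\ell=(1-1/\rho)NL.$$

This contradicts (20) and completes the proof. ∎
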